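\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\RInd}{\operatorname{RInd}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\ee}{{\mathsf e}}
\newcommand{\ff}{{\mathsf f}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{subsection}

\begin{document}

\title[Generic cohomology for simple modules]
{\bf On generic cohomology for simple modules of the symmetric group}
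\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemmer conjectured that the simple modules for the symmetric groups in
characteristic $p$ satisfy
$\Ext^1(D^{p\lambda},D^{p\mu})\cong\Ext^1(D^{p^2\lambda},D^{p^2\mu})$.
We disprove this for every prime $p\geq 7$. In the counterexamples the
first module is trivial and $\mu$ has three parts. Moreover, no fixed
number of additional twists repairs the conjecture: for every $a\geq1$
there is a partition $\mu\vdash d$ such that
$\HH^1(\Sigma_{p^bd},D^{p^b\mu})$ is nonzero for $b=a$ and zero for all
$b>a$.

For each individual $\mu$ with at most three parts we show that these
groups do stabilize once $p^b\geq d+2p$. The stable value is expressed
through the cohomology of one line bundle on the flag variety of
$GL_3$. The proofs rest on a calculation of the Tate cohomology of the
first Frobenius kernel with coefficients in certain tilting modules.
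\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p$. The
cohomology of a reductive group in a fixed degree stabilizes when the
coefficients are twisted repeatedly by the Frobenius morphism
\cite{CPSvdK}. The symmetric group $\Sigma_d$ has no such morphism.
Its modules are labelled by partitions, however, and multiplying the
label by $p$ often behaves like a twist. For Young modules,
$\HH^i(\Sigma_{p^ad},Y^{p^a\lambda})$ is independent of $a$ once $a$
exceeds a bound which does not depend on $\lambda$
\cite[Theorem 13.2.1]{CHN}. For Specht modules in odd characteristic,
$\HH^1(\Sigma_{p^ad},S^{p^a\lambda})$ is independent of $a\geq1$
\cite{H1}.

Much less is known for the simple modules $D^\lambda$, where $\lambda$
is $p$-regular. Kleshchev and Sheth \cite{KS} determined the
extensions between simple modules with two-part labels for odd $p$.
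From their answer Hemmer deduced that
\begin{equation}\label{eq:conj}
\Ext^1_{\Sigma_{pd}}(D^{p\lambda},D^{p\mu})\cong
\Ext^1_{\Sigma_{p^2d}}(D^{p^2\lambda},D^{p^2\mu})
\end{equation}
when $\lambda,\mu\vdash d$ have at most two parts. He conjectured that
\eqref{eq:conj} holds in general
\cite[Proposition 7.1 and Conjecture 7.2]{H2}.

\subsection{}
We show that the conjecture is false for all $p\geq7$. Take
$\lambda=(d)$, so that the first module is trivial. For $d=2p+3$ and
$\mu=(p+3,p-1,1)$ we prove that
$$\HH^1(\Sigma_{pd},D^{p\mu})\neq0
\qquad\text{and}\qquad
\HH^1(\Sigma_{p^2d},D^{p^2\mu})=0.$$
In characteristic seven, for instance, $D^{(70,42,7)}$ has nonzero first
cohomology and $D^{(490,294,49)}$ does not.

The failure is not a matter of one missing twist. Theorem
\ref{thm:main} produces, for every $a\geq1$, a partition of
$d=2p^a+3$ whose cohomology is nonzero after $a$ twists and zero after
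any larger number. So simple modules have no uniform generic cohomology
theorem, even in degree one.

In the other direction, Theorem \ref{thm:generic} shows that if
$\mu\vdash d$ has at most three parts, then
$\dim\HH^1(\Sigma_{p^ad},D^{p^a\mu})$ is constant for $p^a\geq d+2p$,
and it identifies the constant. The examples above show that this
threshold is asymptotically correct to within a factor of two.

\subsection{}
By Schur--Weyl duality the problem concerns the tilting modules for
$GL_3$ whose highest weights lie near a wall of the dominant chamber.
Donkin's tensor product formula does not apply to these modules, and
their characters are the subject of the billiards conjecture of Lusztig
and Williamson \cite{LW}. We do not use that conjecture. We work
modulo the modules which are projective over the Frobenius kernel.
There the tilting modules in question become translates of shifted Weyl
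modules, and their Tate cohomology can be calculated by the method of
Andersen and Jantzen \cite{AJ}.

The answer is built from a family of line bundles on the flag variety,
indexed by $j\in\Z$. Multiplying the partition by $p$ leaves the term
$j=0$ where it is, and moves every other term into a different
cohomological degree. The term $j=0$ gives the generic cohomology, and
the term $j=1$ gives the counterexamples.

The Frobenius kernel cohomology of tilting modules was related to
coherent sheaves on the nilpotent cone in \cite{AHR}, and singular
blocks were related to partial flag varieties in \cite{BMR}. Our
calculation is an explicit instance of these ideas, although it uses
neither theory.

\begin{rem}
We assume $p\geq7$ throughout. The primes $2$, $3$ and $5$ are not
treated. We also leave open whether the groups in \eqref{eq:conj}
eventually stabilize for an arbitrary fixed pair of partitions.
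\end{rem}

\subsection{Organization}
Section \ref{sec:tilting} expresses the cohomology as a multiplicity in
a complex of tilting modules. Section \ref{sec:wall} describes the
tilting modules near a wall, and their Tate cohomology is calculated in
Section \ref{sec:tate}. Section \ref{sec:generic} applies the
calculation to the symmetric group and proves the stability theorem.
The counterexamples are constructed in Section \ref{sec:failure}.

\section{Tilting complexes and symmetric group cohomology}
\label{sec:tilting}

\subsection{}
Our reference for algebraic groups is \cite{Jan}. Let
$G=GL_3(k)=GL(V)$, let $B$ be the subgroup of lower triangular matrices
with respect to a basis $v_1,v_2,v_3$, and let $G_1$ be the first
Frobenius kernel. Write $\cD$ for the bounded derived category of
finite-dimensional rational $G$-modules. Set $\rho=(2,1,0)$ and
$\St=L((p-1)\rho)$.

The simple, Weyl, induced and indecomposable tilting modules of highest
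weight $\lambda$ are $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$
and $T(\lambda)$. Angle brackets indicate a shift by $\rho$. Thus
$T\br{\xi}=T(\xi-\rho)$ when $\xi\in\Z^3$ is \emph{strict}, that is,
strictly decreasing. For any $\xi\in\Z^3$ put
$$\cH\br{\xi}=\RInd_B^G(\xi-\rho)\in\cD.$$
This is $\nabla\br{\xi}$ if $\xi$ is strict.

The \emph{content} of $\xi$ is the multiset of its residues modulo $p$,
and its \emph{width} is $\max\xi_i-\min\xi_i$. By the linkage principle
$\cD$ is a direct sum of subcategories indexed by contents, and
$\cH\br{\xi}$ and $T\br{\xi}$ have the content of $\xi$. Modules of
different contents lie in different blocks for $G_1$. Every module of
content $\{y,y,y\}$ is $G_1$-projective.

Let $\tau$ denote contravariant duality. Serre duality, the
Andersen--Haboush identity and its analogue for tilting modules read as
follows \cite[II.4.2, II.3.19, II.E.9]{Jan}:
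\begin{gather}
\cH\br{a,b,c}^\tau\cong\cH\br{c,b,a}[3],\label{eq:serre}\\
\cH\br{p\xi}\cong\St\otimes\cH\br{\xi}^{(1)},\qquad
T\br{p\xi}\cong\St\otimes T\br{\xi}^{(1)}.\label{eq:AH}
\end{gather}
Suppose that $\xi_i-\xi_{i+1}\in\{1,\dots,p\}\cup\{2p\}$, and obtain
$\xi'$ by exchanging these two entries. The induced module for the
corresponding Levi subgroup is simple, so \cite[II.5.4]{Jan}
\begin{equation}\label{eq:bott}
\cH\br{\xi'}\cong\cH\br{\xi}[-1].
\end{equation}

The module $T\br{\xi}$ is $G_1$-projective if and only if
$\xi_1-\xi_2\geq p$ and $\xi_2-\xi_3\geq p$. In that case it is a
summand of the tensor product of $\St$ with a tilting module. It also
has the form $T((p-1)\rho+\lambda)\otimes T(\nu)^{(1)}$ with $\lambda$
restricted, where the first factor is the $G_1$-injective hull of
$L((p-1)\rho+w_0\lambda)$. See \cite{Don} and
\cite[II.E.8, II.E.9]{Jan}; the last assertion holds because
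$p\geq2h-2=4$. Fix
$$L=L((p-1)\rho+w_0\rho)=L\br{2p,p+1,2}.$$
Then for an indecomposable $G_1$-projective tilting module $T$,
\begin{equation}\label{eq:socle}
\Hom_{G_1}(L,T)\cong
\begin{cases}
T\br{\mu}^{(1)}&\text{if $T=T(p\mu)$ with $\mu$ strict,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{}
The category $\cD$ is equivalent to the bounded homotopy category of
tilting modules. Each $X\in\cD$ is therefore represented by a
\emph{minimal complex} of tilting modules, whose differentials lie in the
radical. This complex is unique up to isomorphism, and it is a summand
of every bounded complex of tilting modules representing $X$ (see
\cite{Gru}).

For strict $\mu$ and a tilting module $T$, let $t_\mu(T)$ be the quotient
of $\Hom_G(T\br{\mu},T)$ by the maps which are not split injective.
Applying $t_\mu$ to complexes and taking cohomology defines a
cohomological functor $t^\bullet_\mu$ on $\cD$. The dimension of
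$t^i_\mu X$ is the multiplicity of $T\br{\mu}$ in degree $i$ of the
minimal complex of $X$.

\begin{lem}\label{lem:t}
Let $\mu$ be strict and let $\xi\in\Z^3$ have width $w$.
\begin{itemize}
\item[(a)] If $t^i_\mu\cH\br{\xi}\neq0$, then $\mu$ and $\xi$ have the
same content and the same sum.
\item[(b)] If $t^i_\mu\cH\br{\xi}\neq0$, then
$-2w/p\leq i\leq 3+2w/p$.
\item[(c)] $t^i_{p\mu}\cH\br{p\xi}\cong t^i_\mu\cH\br{\xi}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the linkage principle, and (c) follows from \eqref{eq:AH}.
The cohomology of $\cH\br{\xi}$ lies in degrees $0$ to $3$. By strong
linkage its composition factors $L\br{\eta}$ satisfy
$\eta_1-\eta_3\leq w$. By \cite[II.6.20]{Jan}, the group
$\Ext^i_G(L\br{\eta},T)$ vanishes for every tilting module $T$ when
$$i>\sum_{r<s}(\eta_r-\eta_s)/p=2(\eta_1-\eta_3)/p.$$
If $C^e$ is the lowest nonzero term of the minimal complex of
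$L\br{\eta}$, the identity of $C^e$ gives a nonzero class in
$\Ext_G^{-e}(L\br{\eta},C^e)$. Hence $e\geq-2w/p$. Since $L\br{\eta}$
is self-dual, its minimal complex lies in degrees of absolute value at
most $2w/p$. Part (b) follows.
\end{proof}

\subsection{}
The minimal complex of a Weyl module $\Delta(\lambda)$ is a coresolution
$C^0\to C^1\to\cdots$, with $C^0=T(\lambda)$ and all weights at most
$\lambda$. It is related to the symmetric group as follows.

\begin{prop}\label{prop:SW}
Let $C^\bullet$ be the minimal complex of $\Delta(n,0,0)$, and let
$\beta\vdash n$ have at most three parts. Then
$\dim\HH^1(\Sigma_n,D^\beta)$ is the multiplicity of $T(\beta)$ in $C^1$.
\end{prop}

\begin{proof}
The map $k\Sigma_n\to A=\End_G(V^{\otimes n})$ is onto. Its kernel is
generated by the antisymmetrizer of $\Sigma_4$, and is zero if $n<4$
\cite{DP}. Since $p\geq5$ the kernel is an idempotent ideal. So
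$\Ext^1$ between $A$-modules is the same over $A$ as over $k\Sigma_n$.

Every partition $\beta$ of $n$ with at most three parts is $p$-regular.
Hence $T(\beta)$ is a summand of $V^{\otimes n}$, and
$\Hom_G(T(\beta),V^{\otimes n})$ is the projective cover of $D^\beta$
over $A$ \cite{Erd}. It follows that
$\Hom_G(C^\bullet,V^{\otimes n})$ is a minimal projective resolution of
the trivial module $\Hom_G(\Delta(n,0,0),V^{\otimes n})$.
\end{proof}

\section{Tilting modules near a wall}\label{sec:wall}

\subsection{}\label{sub:theta}
We first determine which summands of $C^1$ can fail to be
$G_1$-projective. The hyperplanes $\xi_r-\xi_s\in p\Z$, with $r<s$, cut
out the alcoves. The \emph{upper} side of such a hyperplane is the one on
which $\xi_r-\xi_s$ is larger. A triple is \emph{regular} if it lies on
none of them.

The walls of the alcoves come in three types. For each type $s$ there is
a wall-crossing functor $\Theta_s$ on every regular linkage class, which
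is exact and preserves tilting modules. If $\xi$ and $\xi'$ are mirror
images in adjacent alcoves, with $\xi'$ on the upper side of their common
wall of type $s$, there is a triangle \cite[II.7.11, II.7.12]{Jan}
\begin{equation}\label{eq:triangle}
\cH\br{\xi}\longrightarrow
\Theta_s\cH\br{\xi}\cong\Theta_s\cH\br{\xi'}
\longrightarrow\cH\br{\xi'}\longrightarrow.
\end{equation}

\begin{lem}\label{lem:range}
Let $\xi$ and $\eta$ be regular. Among the hyperplanes separating them,
suppose that $u$ have $\eta$ on the upper side and $v$ have $\eta$ on the
lower side. If the minimal complex of $\cH\br{\xi}$ lies in degrees
$[e,f]$, then that of $\cH\br{\eta}$ lies in degrees $[e-u,f+v]$.
\end{lem}

\begin{proof}
Apply \eqref{eq:triangle} along a minimal gallery, and then translate
within the last alcove.
\end{proof}

Let $x_0,x_1,x_2,\dots$ be linked regular strict triples in the
successive alcoves of the strip $0<\xi_2-\xi_3<p$, starting in the
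fundamental alcove. Let $\Theta_i$ be the functor for the wall between
$x_{i-1}$ and $x_i$. Any three consecutive walls have distinct types, so
$\Theta_{i+3}=\Theta_i$. Put
$$A_i=\Theta_i\cdots\Theta_1T\br{x_0}.$$
For tilting modules write $T\sim T'$ if they are isomorphic after their
$G_1$-projective summands are deleted. Translation functors respect this
relation.

\begin{lem}\label{lem:strip}
\begin{itemize}
\item[(a)] $A_i\sim T\br{x_i}$ for all $i$.
\item[(b)] Let $i\geq4$ and let $C^\bullet$ be the minimal complex of
$\Delta\br{x_i}$. Each indecomposable summand of $C^1$ is either
$G_1$-projective or isomorphic to $T\br{x_{i-1}}$ or $T\br{x_{i-3}}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $s\neq s'$. In the group ring of the affine Weyl group,
$(1+s)(1+s')(1+s)$ is the sum of $1+s$ and the six elements of
$\langle s,s'\rangle$. On characters, the sum of these six elements
represents translation into and out of a block of content $\{y,y,y\}$.
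Tilting modules are determined by their characters, so
\begin{equation}\label{eq:sts}
\Theta_s\Theta_{s'}\Theta_sT\sim\Theta_sT
\end{equation}
for every tilting module $T$.

Say that $T$ has type $s$ if it is the translate of a tilting module out
of a wall of type $s$. Translation out of a wall preserves
indecomposability of tilting modules \cite[II.E.11]{Jan}, so this class
is closed under summands. For such $T$ one has
$\Theta_sT\cong T\oplus T$, and \eqref{eq:sts} gives
$\Theta_s\Theta_{s'}T\sim T$. Thus $\Theta_{s'}$ and $\Theta_s$ induce
inverse additive bijections between the $\sim$-classes of types $s$ and
$s'$. Since $A_1=T\br{x_1}$, each $A_i$ has exactly one summand which is
not $G_1$-projective. By highest weights $T\br{x_i}$ is such a summand,
and (a) follows.

The dual of \eqref{eq:triangle} is
$0\to\Delta\br{x_l}\to\Theta_l\Delta\br{x_{l-1}}\to\Delta\br{x_{l-1}}\to0$.
By iterated cones, $\Delta\br{x_i}$ is represented by a complex of
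tilting modules whose term in degree one is
$\bigoplus_l\Theta_i\cdots\widehat{\Theta}_l\cdots\Theta_1T\br{x_0}$.
The summand $l=1$ is zero, and the summand $l=i$ is $A_{i-1}$. For
$3\leq l<i$ apply \eqref{eq:sts} to
$\Theta_{l+1}\Theta_{l-1}\Theta_{l-2}$, and for $l=2$ apply it to
$\Theta_4\Theta_3\Theta_1$. In each case the summand is $\sim A_{i-3}$.
Now use (a).
\end{proof}

For $\Delta(pm,0,0)$ with $m\geq2$ the lemma applies with $i=2m$, and
\begin{equation}\label{eq:nbrs}
\begin{gathered}
x_i=(pm+2,1,0),\qquad x_{i-1}=(pm+1,2,0),\\
x_{i-2}=(pm,2,1),\qquad x_{i-3}=(pm-p+2,p,1).
\end{gathered}
\end{equation}

\subsection{}
Next we replace the tilting modules along the strip by objects which are
induced from a parabolic subgroup. Write $X\simeq Y$ if $X$ and $Y$ are
isomorphic in the quotient of $\cD$ by the thick subcategory generated by
the $G_1$-projective modules.

Let $X$ have a single content and let $i\in\Z/p$. As in \cite{CR}, let
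$\ff_iX$ be the summand of $X\otimes V$ whose content is obtained by
changing one $i$ to $i+1$. Let $\ee_iX$ be the summand of $X\otimes V^*$
obtained by changing one $i+1$ to $i$. These are translation functors.
The object $\ff_i\cH\br{\xi}$ is an iterated extension of the
$\cH\br{\xi+\varepsilon_r}$ with $\xi_r\equiv i$, and similarly for
$\ee_i$. All congruences are modulo $p$.

Let $P\supset B$ be the stabilizer of $U=\langle v_2,v_3\rangle$, and let
$\ell=V/U$. For integers $x$ and $y$ put
\begin{gather*}
\sigma(x,y)=\ell^{\otimes(x-2)}\otimes S^{p-1}U\otimes(\Lambda^2U)^{\otimes y},\\
W(x,y)=\RInd_P^G\sigma(x,y)=\cH\br{x,y+p,y}.
\end{gather*}
Note that $W(x,y)\otimes\det\cong W(x+1,y+1)$.

\begin{lem}\label{lem:moves}
\begin{itemize}
\item[(a)] If $y\not\equiv x,x+1$, then $\ff_xW(x,y)\cong W(x+1,y)$ and
$\ee_xW(x+1,y)\cong W(x,y)$.
\item[(b)] If $x\equiv y$, then $\ff_yW(x+1,y)\simeq W(x,y+1)[1]$ and
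$\ee_yW(x,y+1)\simeq W(x+1,y)[-1]$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) only the first entry has the required residue. For (b) we use
$0\to U\to V\to\ell\to0$, its dual, and the isomorphism
$U^*\otimes\Lambda^2U\cong U$. Comparing contents gives
$$\ff_yW(x+1,y)\cong\RInd_P^G(\sigma(x+1,y)\otimes U),\quad
\ee_yW(x,y+1)\cong\RInd_P^G(\sigma(x,y)\otimes U).$$
The same two sequences now give triangles
\begin{gather*}
W(x,y+1)\to W(x+1,y+1)\otimes V^*\to\ff_yW(x+1,y)\to,\\
\ee_yW(x,y+1)\to W(x,y)\otimes V\to W(x+1,y)\to.
\end{gather*}
Both middle terms are $\simeq0$, because each of $W(x,y)$ and
$W(x+1,y+1)$ has three equal residues in its content.
\end{proof}

\begin{prop}\label{prop:wall}
For $m\geq1$ and $1\leq b\leq p-1$,
\begin{align*}
T\br{pm,b,0}&\simeq W\big(b-p(m-1),\,p(m-1)\big)[2m-1],\\
T\br{pm+b,b,0}&\simeq W\big(-p(m-1),\,p(m-1)+b\big)[2m].
\end{align*}
\end{prop}

\begin{proof}
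We have $T\br{p,b,0}=\nabla\br{p,b,0}$, so the first formula holds for
$m=1$ by \eqref{eq:bott}. The functors in Lemma \ref{lem:moves}(a) are
inverse equivalences \cite[II.7.9]{Jan}. On the label of an
indecomposable tilting module they change the entry with the unrepeated
residue by one. Using them and $\det$, we see that either formula for one
value of $b$ implies the same formula for all $b$.

Now let $T$ be an indecomposable tilting module of content
$\{y,y,y+1\}$ which is not $G_1$-projective. Characters show that
$\ee_y\ff_yT\cong T\oplus\ff_y\ee_yT\sim T$. In the same way
$\ff_y\ee_yT'\sim T'$ for $T'$ of content $\{y,y+1,y+1\}$. Therefore
$\ff_yT$ has exactly one summand which is not $G_1$-projective. By
highest weights,
$$\ff_0T\br{pm,1,0}\sim T\br{pm+1,1,0},\quad
\ff_{-1}T\br{pm+p-1,p-1,0}\sim T\br{pm+p,p-1,0}.$$
With Lemma \ref{lem:moves}(b), these relations lead from the first
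formula for $m$ to the second, and from the second to the first for
$m+1$.
\end{proof}

\section{Tate cohomology of the Frobenius kernel}\label{sec:tate}

\subsection{}\label{sub:tate}
In this section we apply $t_\mu^\bullet$ to complexes which compute Tate
cohomology. These complexes are unbounded, so we begin with an estimate.

Let $\bS=\St\otimes\St^*$. The maps $k\to\bS$ and $\bS\to k$ give exact
complexes
\begin{equation}\label{eq:cech}
0\to k\to\bS\to\bS^{\otimes2}\to\cdots,\qquad
\cdots\to\bS^{\otimes2}\to\bS\to k\to0,
\end{equation}
with the usual alternating sums as differentials. Both maps split after
tensoring with $\St$, and both complexes then become contractible. Splice
them into a complex $Q^\bullet$ with
$Q^b=Q^{-b-1}=\bS^{\otimes(b+1)}$ for $b\geq0$, and put
$$K^b(M)=\big((M\otimes Q^b)^{G_1}\big)^{(-1)}.$$
Each $K^b$ is exact, and $K^\bullet(M)$ computes the untwisted Tate
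cohomology of $G_1$. For a bounded complex $X$, let $K_n(X)$ be the total
complex of the $K^b(X)$ with $|b|\leq n$. This is a triangulated functor
on $\cD$.

The weights of $\bS$ have width at most $4(p-1)$. So the weights in
degree $e$ of $K_n(X)$ have width at most $4(p-1)|e|/p+c$, where $c$
depends only on $X$. Let $Y$ be any $B$-module whose weights obey this
bound. By Lemma \ref{lem:t}(b) there is a constant $c'$ such that
\begin{equation}\label{eq:far}
t^i_\mu\big(\RInd_B^GY\,[-e]\big)=0\quad\text{if}\quad
|i-e|>\frac{8(p-1)}{p^2}\,|e|+c'.
\end{equation}
Since $p\geq7$ we have $8(p-1)<p^2$. For fixed $i$ the condition
therefore holds for all large $|e|$. Recall that $\RInd_B^GY=Y$ for a
$G$-module $Y$, and $\RInd_B^GY=\RInd_P^GY$ for a $P$-module $Y$.

It follows that $t^i_\mu K_n(X)$ is independent of $n$ for large $n$.
Define
$$\cE^i_\mu(X,Y)=t^i_\mu K_n(X^*\otimes Y)\qquad(n\gg0).$$
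This is a cohomological functor in each variable. If $X^*\otimes Y$ has
no Tate cohomology, then the cohomology of $K_n(X^*\otimes Y)$ lies
within a bounded distance of the degrees $\pm n$, and
$\cE^\bullet_\mu(X,Y)=0$ by \eqref{eq:far}. Thus $\cE_\mu^\bullet$
respects the relation $\simeq$, and it vanishes on objects of different
contents. The latter property gives
\begin{equation}\label{eq:adj}
\cE^\bullet_\mu(\ff_iX,Y)\cong\cE^\bullet_\mu(X,\ee_iY),\qquad
\cE^\bullet_\mu(X,\ff_iY)\cong\cE^\bullet_\mu(\ee_iX,Y).
\end{equation}

\subsection{}
In the spectral sequences below, $E^{j,i}$ denotes a term on the first
page and $i$ is its total degree. \emph{Every differential raises $i$ by
one and strictly lowers $j$.} We use these spectral sequences only in a
finite range of total degrees, where they come from a finite filtration.

\begin{prop}\label{prop:WW}
Let $x\not\equiv y$ and $u,v\in\Z$. There is a spectral sequence
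$$E^{j,i}=t^{i-2j}_\mu\cH\br{u+j+2,\,v+1,\,v-j}\ \Longrightarrow\
\cE^i_\mu\big(W(x,y),W(x+pu,y+pv)\big),$$
where $j$ runs over $\Z$.
\end{prop}

\begin{proof}
Tensoring with $\det$ shows that the abutment is unchanged when $(x,y)$
is replaced by $(x+1,y+1)$. By \eqref{eq:adj} and Lemma \ref{lem:moves},
it is the same for $(x,y)$ and $(x+1,y)$ when $y\not\equiv x,x+1$. It is
also the same for $(x+1,y)$ and $(x,y+1)$ when $x\equiv y$, since the two
shifts cancel. So we may assume $(x,y)=(1,0)$.

Put $M=S^{p-2}V$ and $\sigma=\sigma(1,0)$, and let $\chi$ be the
character $(u,v,v)$ of $P$. Then $W(1,0)=M[-1]$ by \eqref{eq:bott}, and
$W(1+pu,pv)=\RInd_P^G(\sigma\otimes\chi^{(1)})$. Taking fixed points of
Frobenius kernels commutes with induction, also for the derived functors
\cite[I.6.12]{Jan}. Hence
\begin{equation}\label{eq:ind}
K_n\big(M^*\otimes W(1+pu,pv)\big)\cong\RInd_P^G(N_n\otimes\chi),
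\end{equation}
where $N_n$ is the part in degrees $[-n,n]$ of the complex of $P$-modules
$$N=\big((M^*\otimes\sigma\otimes Q^\bullet)^{P_1}\big)^{(-1)}.$$

To calculate the cohomology of $N$, write $P=J\ltimes R$ with $J$ the
Levi factor. Let $\fu=\ell^*\otimes U$ be the Lie algebra of $R$. As an
$S(\fu)$-module, $M$ is
$\ell^{\otimes(p-2)}\otimes S(\fu)/S^{\geq p-1}(\fu)$. Consequently
$$\HH_1(\fu,M)=\ell^{\otimes(p-2)}\otimes S^{p-1}\fu=\sigma,$$
while $\HH_0(\fu,M)$ and $\HH_2(\fu,M)$ have dimensions $1$ and $p-1$.
The $J_1$-module $\sigma$ is simple and projective of dimension $p$. So
the functor $\Psi=(-\otimes\sigma)^{J_1}$ is exact, and
$\Psi\HH^l(\fu,M^*)$ is $k$ for $l=1$ and zero otherwise. The cohomology
of $N^{(1)}$ is obtained by applying $\Psi$ to the Tate cohomology
$\widehat{\HH}{}^\bullet(R_1,M^*)$.

In nonnegative degrees we use the spectral sequence
\cite[I.9.20]{Jan}
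$$S^j(\fu^*)^{(1)}\otimes\HH^l(\fu,M^*)\Longrightarrow
\HH^{2j+l}(R_1,M^*).$$
It degenerates after $\Psi$ is applied. In negative degrees,
multiplication by the socle of the restricted enveloping algebra of $\fu$
identifies $\widehat{\HH}{}^{-1-e}(R_1,M^*)$ with
$\HH^e(R_1,M)^*\otimes(\Lambda^2\fu)^{\otimes(p-1)}$ for $e\geq1$, and
with a submodule of it for $e=0$. Here we use the same spectral sequence
for $M$, together with
$\HH^l(\fu,M)^*\cong\HH^{2-l}(\fu,M^*)\otimes\Lambda^2\fu$. The outcome
is that the only nonzero cohomology groups of $N$ are
$$\HH^{2j+1}(N)=S^j(\fu^*),\qquad
\HH^{-2-2j}(N)=S^j(\fu^*)^*\otimes\Lambda^2\fu\qquad(j\geq0).$$
The centre of $J$ acts on each of them by a single character, so $R$ acts
trivially.

By the cohomology of line bundles on $P/B=\mathbb P^1$, these modules,
placed in their degrees, are the complexes
$\RInd_B^P(j,0,-j)[-2j-1]$ for $j\in\Z$. (The complex with $j=-1$ is
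zero.) Filter $N_n$ by its canonical truncations and use \eqref{eq:ind}.
The layers become $\cH\br{u+j+2,v+1,v-j}[-2j-1]$, with smaller $j$ lower
in the filtration. There are two further layers from the degrees
$\pm n$, which contribute nothing for large $n$ by \eqref{eq:far}. Since
$W(1,0)^*=M^*[1]$, the proposition follows.
\end{proof}

\begin{cor}\label{cor:LT}
Let $m\geq2$ and let $\mu$ be strict.
\begin{itemize}
\item[(a)] There is a spectral sequence
$$E^{j,i}=t_\mu^{i+2-2j}\cH\br{j,m,-j}\ \Longrightarrow\
\cE^i_\mu\big(L,T(pm,0,0)\big).$$
\item[(b)] If no entry of $\mu$ is congruent to $m-1$, then
$\cE^\bullet_\mu(L,-)$ vanishes on $T\br{pm+1,2,0}$ and on
$T\br{pm-p+2,p,1}$.
\end{itemize}
\end{cor}

\begin{proof}
The composition factors of $\nabla\br{2p,p+1,2}$ and
$\Delta\br{2p,p+1,2}$ are $L$ and $\det^p$. Both $\ee_0$ and $\ee_1$ kill
$\det^p$. With \eqref{eq:serre} and \eqref{eq:bott} this gives
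$$\ee_1L=\nabla\br{2p,p+1,1}=W(2p,1),\qquad
\ee_0L=\Delta\br{2p,p,2}=W(2,p)[2].$$
Translation out of a wall \cite[II.E.11]{Jan} and Proposition
\ref{prop:wall} give
\begin{align*}
T\br{pm+2,1,0}&=\ff_1T\br{pm+1,1,0}
 \simeq\ff_1W(p-pm,\,pm-p+1)[2m],\\
T\br{pm+1,2,0}&=\ff_0T\br{pm,2,0}
 \simeq\ff_0W(p+2-pm,\,pm-p)[2m-1],\\
T\br{pm-p+2,p,1}&=\ff_1T\br{pm-p+1,p,1}
 \simeq\ff_1W(3p-pm,\,pm-2p+1)[2m-3].
\end{align*}
Apply \eqref{eq:adj} and Proposition \ref{prop:WW}. In the first line
$(u,v)=(-m-1,m-1)$, and replacing $j$ by $j+m-1$ gives (a). In the other
two lines $(u,v)=(1-m,m-2)$. Every triple which occurs then has middle
entry $m-1$, and (b) follows from Lemma \ref{lem:t}(a).
\end{proof}

\section{Generic cohomology for three-part partitions}
\label{sec:generic}

\subsection{}
We now relate the groups $\cE^0_\mu$ to Proposition \ref{prop:SW}. Since
$L$ is restricted and $p\geq2h-2$, the module $L^*\otimes\St$ is tilting
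\cite{And}. So is $Z_b=L^*\otimes\St\otimes\bS^{\otimes b}$ for $b\geq0$.
For any module $M$,
\begin{equation}\label{eq:Kb}
K^b(L^*\otimes M)=K^{-b-1}(L^*\otimes M)
=\Hom_{G_1}(\St,M\otimes Z_b)^{(-1)}.
\end{equation}
By \eqref{eq:AH} this is tilting whenever $M$ is. Fix a strict $\mu$.
The formula $\Phi^b(T)=t_\mu K^b(L^*\otimes T)$ defines a complex of
additive functors on tilting modules, whose cohomology is
$\cE^\bullet_\mu(L,T)$. Put
$$I=\operatorname{im}(\Phi^{-1}\to\Phi^0),\qquad
Z=\ker(\Phi^0\to\Phi^1),$$
so that there is an exact sequence of functors
\begin{equation}\label{eq:ses}
0\to I\to Z\to\cE^0_\mu(L,-)\to0.
\end{equation}

\begin{lem}\label{lem:I}
The dimension of $I(T)$ is the multiplicity of $T(p\mu)$ in $T$. In
particular $I$ kills every radical map.
\end{lem}

\begin{proof}
If $T$ is $G_1$-projective, the complexes \eqref{eq:cech} become
contractible after tensoring with $T$. Hence
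$I(T)=t_\mu(\Hom_{G_1}(L,T)^{(-1)})$, and \eqref{eq:socle} gives the
dimension. It follows that $I$ kills radical maps between
$G_1$-projective tilting modules.

Let $T$ be indecomposable and not $G_1$-projective, and consider
$\bS\otimes T\to T\to\bS\otimes T$. Each $Q^b$ has $\St$ as a tensor
factor. So each $\Phi^b$ sends the first map to a surjection and the
second to an injection, and the same is true of $I$. The composite is a
radical map between $G_1$-projective tilting modules. Therefore $I(T)=0$.
\end{proof}

\begin{prop}\label{prop:mult}
Let $\mu$ be strict with sum $m\geq2$. Let $C^\bullet$ be the minimal
complex of $\Delta(pm,0,0)$, and let $c$ be the multiplicity of $T(p\mu)$
in $C^1$.
\begin{itemize}
\item[(a)] Suppose that no entry of $\mu$ is congruent to $m-1$, and that
at most one entry lies in $\{-1,0,1\}$. Then
$c\geq\dim\cE^0_\mu(L,T(pm,0,0))$.
\item[(b)] Suppose that every entry of $\mu$ is divisible by $p$. Then
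$c=\dim\cE^0_\mu(L,T(pm,0,0))$.
\end{itemize}
\end{prop}

\begin{proof}
The hypothesis of (b) implies that of (a). By Lemma \ref{lem:strip}(b),
\eqref{eq:nbrs} and Corollary \ref{cor:LT}(b), we have
$\cE^0_\mu(L,C^1)=0$. By Lemma \ref{lem:I} the complex $I(C^\bullet)$ has
zero differential. Evaluating \eqref{eq:ses} on $C^\bullet$ therefore
gives an exact sequence
\begin{equation}\label{eq:les}
\HH^0Z(C^\bullet)\to\cE^0_\mu(L,T(pm,0,0))\to k^c\to\HH^1Z(C^\bullet).
\end{equation}

For $b=0,1$ put $M_b=K^b(L^*\otimes\Delta(pm,0,0))$. Then
$\HH^i\Phi^b(C^\bullet)=t^i_\mu M_b$. The module
$\Delta(pm,0,0)\otimes Z_b$ has a Weyl filtration. Its factors
$\Delta\br{\eta}$ have $\eta$ a rearrangement of $(pm+2,1,0)+\zeta$, for
some weight $\zeta$ of $Z_b$. The entries of $\zeta$ have absolute value
at most $(b+1)(2p-2)$. By \eqref{eq:Kb} and \eqref{eq:AH}, the module
$M_b$ is filtered by the $\Delta\br{\nu}$ with $p\nu$ among these $\eta$.
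Each such $\nu$ has two distinct entries of absolute value at most
$2b+1$.

In case (a) it follows that $\Delta\br{\mu}$ is not a factor of $M_0$.
Since $t^0_\mu\Delta\br{\nu}=0$ for $\nu\neq\mu$, we get $t^0_\mu M_0=0$.
The group $\HH^0Z(C^\bullet)$ embeds in $t^0_\mu M_0$, so it vanishes.
This proves (a).

In case (b), two distinct integers in $[-3,3]$ are incongruent modulo
$p$. So no such $\nu$ has the content of $\mu$, and both
$\Phi^0(C^\bullet)$ and $\Phi^1(C^\bullet)$ are acyclic. Hence
$$\HH^1Z(C^\bullet)\cong\HH^0(\Phi^0/Z)(C^\bullet)
\subseteq\HH^0\Phi^1(C^\bullet)=0,$$
and (b) follows from \eqref{eq:les}.
\end{proof}

\subsection{}
Let $\mu$ be strict with sum $d\geq1$. Let $a\geq1$, put $r=p^{a-1}$, and
assume $rd\geq2$. Apply Corollary \ref{cor:LT}(a) to $r\mu$ and $m=rd$. By
repeated use of Lemma \ref{lem:t}(a) and (c), only the indices divisible
by $r$ contribute. After reindexing, the spectral sequence becomes
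\begin{equation}\label{eq:SS}
E^{j,i}=t_\mu^{\,i+2-2rj}\,\cH\br{j,d,-j}\ \Longrightarrow\
\cE^i_{r\mu}\big(L,T(p^ad,0,0)\big).
\end{equation}
Observe that $a$ enters the first page only through the shift $2rj$. By
Lemma \ref{lem:t}(b),
\begin{equation}\label{eq:vanish}
E^{j,i}=0\quad\text{if}\quad |i|\leq1\quad\text{and}\quad
2r|j|>3+\frac{2d+4|j|}{p}.
\end{equation}

\begin{thm}\label{thm:generic}
Let $p\geq7$, and let $\mu=(\mu_1,\mu_2,\mu_3)$ be a partition of
$d\geq1$, with zero parts allowed. If $p^a\geq d+2p$, then
$$\dim\HH^1(\Sigma_{p^ad},D^{p^a\mu})=
\begin{cases}
\dim t^2_\mu\cH\br{0,d,0}&\text{if }\mu_1>\mu_2>\mu_3,\\
0&\text{otherwise.}
\end{cases}$$
In particular the dimension is independent of $a$ in this range.
\end{thm}

\begin{proof}
The hypothesis forces $a\geq2$. If $\mu$ is not strict, then $T(p^a\mu)$
is not $G_1$-projective. By \eqref{eq:nbrs} it is also neither of the two
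exceptions in Lemma \ref{lem:strip}(b). So the cohomology vanishes by
Proposition \ref{prop:SW}.

Let $\mu$ be strict. By Propositions \ref{prop:SW} and
\ref{prop:mult}(b), the dimension is that of the abutment of
\eqref{eq:SS} in degree zero. Since $2r\geq4+2d/p$, the inequality in
\eqref{eq:vanish} holds for every $j\neq0$. The abutment is therefore
$E^{0,0}$.
\end{proof}

\section{Failure of uniform stability}\label{sec:failure}

\subsection{}
It remains to find partitions for which the term $j=1$ of \eqref{eq:SS}
survives. For $q\geq2$ put
$$X_q=\cH\br{1,qp+3,-1},\qquad X'_q=\cH\br{-1,qp+3,1}.$$
By \eqref{eq:serre},
\begin{equation}\label{eq:XX}
\dim t^i_\mu X'_q=\dim t^{3-i}_\mu X_q.
\end{equation}
We treat the smallest case directly.

\begin{lem}\label{lem:q2}
The minimal complex of $X_2$ is zero in negative degrees, and
$t^0_\mu X_2\neq0$ for $\mu=(p+3,p-1,1)$.
\end{lem}

\begin{proof}
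Use the notation of Section \ref{sub:theta} for the triples
\begin{gather*}
x_0=(p+1,p-1,3),\qquad x_1=\mu,\qquad x_2=(2p-1,3,1),\\
x_3=(2p+1,3,-1),\qquad x_4=(2p+3,1,-1).
\end{gather*}
Let $\bar x_i$ be $x_i$ with its first two entries exchanged, and put
$Y_i=\cH\br{\bar x_i}[1]$. Then $Y_4=X_2[1]$, and \eqref{eq:triangle}
gives triangles
$$Y_2\to\Theta_2Y_1\to Y_1\to,\qquad
Y_2\to\Theta_3Y_2\to Y_3\to,\qquad
Y_4\to\Theta_4Y_3\to Y_3\to.$$

By \eqref{eq:bott}, $Y_1=\nabla\br{x_1}$. This is represented by
$T\br{x_0}\to T\br{\mu}$ in degrees $-1$ and $0$, so $\Theta_2Y_1=A_2$.
Hence $Y_2$ is represented by $A_2\oplus T\br{x_0}\to T\br{\mu}$ in
degrees $0$ and $1$. Next, $Y_3$ is represented by a complex which begins
with $A_2\oplus T\br{x_0}$ in degree $-1$. By Lemma \ref{lem:strip}(a),
$t^{-1}_\mu Y_3=0$. It also follows that the minimal complexes of
$\Theta_4Y_3$ and $Y_4$ are zero below degree $-1$. By the third
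triangle, it suffices to prove that $t^{-1}_\mu\Theta_4Y_3\neq0$.

The wall between $x_3$ and $x_4$ is $\xi_1-\xi_2=2p$. By \eqref{eq:bott},
the objects $Y_3$ and $\nabla\br{x_3}$ have the same translate onto this
wall. So $\Theta_4Y_3\cong\Theta_4\nabla\br{x_3}$. This module has a good
filtration, and its minimal complex therefore lies in degrees $-1$
and $0$.

Write $\chi_i$ for the character of $\nabla\br{x_i}$, and $\chi'$ for
that of $\nabla\br{p+3,p+1,-1}$. The modules $A_1,\dots,A_4$ have
characters
$$\chi_0+\chi_1,\qquad\chi_1+\chi_2,\qquad\chi_1+\chi_2+\chi'+\chi_3,
\qquad\chi_0+\chi_1+\chi_3+\chi_4.$$
Thus $\Theta_4\nabla\br{x_3}$ has character
$\chi_3+\chi_4=\operatorname{ch}A_4-\operatorname{ch}T\br{\mu}$. By Lemma
\ref{lem:strip}(a), $T\br{\mu}$ is not a summand of $A_4$. We conclude
that
$$\dim t^0_\mu\Theta_4Y_3-\dim t^{-1}_\mu\Theta_4Y_3=-1,$$
which completes the proof.
\end{proof}

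\begin{lem}\label{lem:q}
For $q\geq2$, the lowest nonzero term of the minimal complex of $X_q$ is
in degree $2-q$.
\end{lem}

\begin{proof}
In passing from $q$ to $q+1$ one hyperplane is crossed upward and one
downward. By Lemmas \ref{lem:range} and \ref{lem:q2}, the lowest degree
is at least $2-q$.

Put $d=qp+3$. Let $P'\supset B$ be the parabolic subgroup with Levi
factor $J'=GL_2\times GL_1$. Then $X_q=\RInd_{P'}^GM\,[-1]$, where $M$ is
the Weyl module $\Delta_{J'}\br{d,1,-1}$. Let
$\kappa=(\kappa_1,\kappa_2,-1)$ be linked to $(d,1,-1)$ for $J'$, with
$0<\kappa_1-\kappa_2<p$. The weights of $\Delta\br{\kappa}^*\otimes M$
have third entry at most zero, and those with third entry zero form
$\Delta_{J'}\br{\kappa}^*\otimes M$. The nonconstant functions on the
unipotent radical of $P'$ have weights with negative third entry. So the
Hochschild--Serre spectral sequence gives
$$\Hom_\cD(\Delta\br{\kappa},X_q[q+1])
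\cong\Ext^q_{P'}(\Delta\br{\kappa},M)
\cong\Ext^q_{J'}(\Delta_{J'}\br{\kappa},M).$$
The two Weyl modules for $J'$ have regular linked weights which are $q$
alcoves apart, so the last group is nonzero \cite{Par}.

Thus the minimal complex of $X_q$ is nonzero in degree $q+1$. By
\eqref{eq:XX}, that of $X'_q$ is nonzero in degree $2-q$. The only
hyperplane between $(1,d,-1)$ and $(-1,d,1)$ is $\xi_1=\xi_3$, and
$(-1,d,1)$ is on its lower side. By Lemma \ref{lem:range}, the lowest
degree for $X_q$ is at most $2-q$.
\end{proof}

\subsection{}
The case $a=1$ of the following theorem contradicts \eqref{eq:conj} with
$\lambda=(d)$.

\begin{thm}\label{thm:main}
Let $p\geq7$ and $a\geq1$, and put $d=2p^a+3$. There is a partition
$\mu\vdash d$ with three distinct parts such that
$$\HH^1(\Sigma_{p^ad},D^{p^a\mu})\neq0
\qquad\text{and}\qquad
\HH^1(\Sigma_{p^bd},D^{p^b\mu})=0\quad\text{for all }b>a.$$
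For $a=1$ one may take $\mu=(p+3,p-1,1)$.
\end{thm}

\begin{proof}
Put $r=p^{a-1}$ and $q=2r$, so that $d=qp+3$. By Lemma \ref{lem:q} there
is a strict triple $\mu$ with $t^{2-2r}_\mu X_q\neq0$. If $a=1$, take the
triple of Lemma \ref{lem:q2}. By Lemma \ref{lem:t}(a), $\mu$ has sum $d$
and content $\{1,3,-1\}$.

Consider the spectral sequence \eqref{eq:SS}. By the choice of $\mu$ we
have $E^{1,0}\neq0$. By Lemma \ref{lem:t}(a), $E^{j,i}=0$ unless
$j\equiv\pm1$. For our value of $d$, the inequality in \eqref{eq:vanish}
reads
$$2r(|j|-2)>3+\frac{6+4|j|}{p},$$
and it holds for $|j|\geq6$. So only $j=\pm1$ can occur in total degrees
$-1$, $0$ and $1$. Differentials lower $j$, so none ends at $E^{1,0}$.
The only possible target of a differential from $E^{1,0}$ is
$E^{-1,1}=t_\mu^{3+2r}X'_q$. By \eqref{eq:XX} this has the dimension of
$t^{-2r}_\mu X_q$, which is zero by Lemma \ref{lem:q}. Hence
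$$\cE^0_{r\mu}\big(L,T(p^ad,0,0)\big)\neq0.$$

Now apply Proposition \ref{prop:mult} to $r\mu$. If $a\geq2$, part (b)
applies. If $a=1$, part (a) applies, because $d-1\equiv2$ and
$\mu=(p+3,p-1,1)$. In either case $T(p^a\mu)$ occurs in degree one of the
minimal complex of $\Delta(p^ad,0,0)$. In particular $\mu$ is a
partition, and its content shows that all three parts are nonzero.
Proposition \ref{prop:SW} gives the nonvanishing.

If $b>a$, then $p^b\geq d+2p$ and Theorem \ref{thm:generic} applies. The
triple $(0,d,0)$ has content $\{0,3,0\}$, which is not the content of
$\mu$. So $t^2_\mu\cH\br{0,d,0}=0$, and the cohomology vanishes.
\end{proof}

\end{document}
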